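\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\title{A short proof of anomalous spreading in\\ two-type reducible branching Brownian motion}
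\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Belloum and Mallein identified the limiting extremal process of the two-type reducible branching Brownian motion in the three open regions of its phase diagram. We give a short proof of their three theorems. In the region of anomalous spreading, the limit and its explicit constant follow from Duhamel's formula and the Green function of Brownian motion. There is no need to locate the time or the place at which extremal lineages change type. In each of the other two regions, one exponential weight controls all the negligible families. The main inputs are three known results on the single-type process.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the standard \emph{branching Brownian motion} (BBM), particles perform independent Brownian motions and split in two at rate $1$, starting from one particle at the origin. Write $\cN_t$ for the population at time $t$, $X_u(t)$ for the position of $u\in\cN_t$, and $M_t$ for the largest position. Bramson \cite{Bra78,Bra83} showed that $M_t$ stays within $O(1)$ of
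\[
  m_t=\sqrt2\,t-\frac{3}{2\sqrt2}\log_+t,\qquad\text{where }\log_+t=\log(t\vee1).
\]
Lalley and Sellke \cite{LS} expressed the limit law of $M_t-m_t$ through the almost sure limit $Z_\infty\in(0,\infty)$ of the derivative martingale $\sum_{u\in\cN_t}(\sqrt2t-X_u(t))e^{\sqrt2X_u(t)-2t}$.

The whole cloud of particles near $m_t$ converges to a \emph{decorated Poisson point process}. We call \emph{decoration law} the law $\fD$ of a locally finite point measure whose rightmost atom is at $0$. To build a DPPP($\nu,\fD$), sample a Poisson process with the possibly random intensity $\nu$, and replace each atom by an independent sample of $\fD$ translated to that atom. By \cite{ABBS,ABK13}, there are $c_\star>0$ and a decoration law $\fD^{\star}$ such that
\begin{equation}
  \label{eq:abbs}
  \sum_{u\in\cN_t}\delta_{X_u(t)-m_t}\ \Longrightarrow\ \mathrm{DPPP}\big(\sqrt2c_\star Z_\infty e^{-\sqrt2x}\dd x,\fD^\star\big),
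\end{equation}
where $\Longrightarrow$ denotes convergence in law for the vague topology as $t\to\infty$.

The \emph{two-type reducible BBM} has three parameters $\alpha,\beta,\sigma^2>0$ and starts from one particle of type~$1$ at the origin. The particles of type~$1$ form a BBM with variance $\sigma^2$ and branching rate $\beta$. Each of them also emits particles of type~$2$ at rate $\alpha$, and every emitted particle founds an independent standard BBM of type~$2$. We write $\cN^i_t$ for the particles of type $i$ at time $t$, $\cB$ for the set of founders, and $T(u)$ for the birth time of the founder from which a particle $u$ of type~$2$ descends. We set $\hat M_t=\max_{u\in\cN^2_t}X_u(t)$.

Biggins \cite{Big12} showed that reducible systems can spread faster than each of their types alone, and Holzer \cite{Hol14,Hol16} studied this \emph{anomalous spreading} for the associated F-KPP system. Belloum and Mallein \cite{BM} then obtained the extremal process in the three regions
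\begin{align*}
  \cC_{I}&=\big\{\beta\le1,\ \beta\sigma^2>1\big\}\cup\big\{\beta>1,\ \sigma^2>\tfrac{\beta}{2\beta-1}\big\},\\
  \cC_{II}&=\big\{\beta\le1,\ \beta\sigma^2<1\big\}\cup\big\{\beta>1,\ \sigma^2<2-\beta\big\},\\
  \cC_{III}&=\big\{\beta>1,\ 2-\beta<\sigma^2<\tfrac{\beta}{2\beta-1}\big\}.
\end{align*}
Their main result consists of the following three theorems, which we reprove here.

\begin{theorem}[Type $1$ dominates]
\label{thm:I}
Let $(\beta,\sigma^2)\in\cC_I$. Put $v=\sqrt{2\beta\sigma^2}$, $\theta=\sqrt{2\beta/\sigma^2}$, $m^{(I)}_t=vt-\frac3{2\theta}\log_+t$ and
\[
  Z^{(1)}_\infty=\lim_{t\to\infty}\sum_{u\in\cN^1_t}(vt-X_u(t))e^{\theta X_u(t)-2\beta t}\quad\text{a.s.}
\]
There are $c_{(I)}>0$ and a decoration law $\fD^{(I)}$ such that
\[
  \sum_{u\in\cN^2_t}\delta_{X_u(t)-m^{(I)}_t}\ \Longrightarrow\ \mathrm{DPPP}\big(\theta c_{(I)}Z^{(1)}_\infty e^{-\theta x}\dd x,\fD^{(I)}\big),
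\]
and $\P(\hat M_t\le m^{(I)}_t+x)\to\E\exp(-c_{(I)}Z^{(1)}_\infty e^{-\theta x})$ for every $x\in\R$.
\end{theorem}

\begin{theorem}[Type $2$ dominates]
\label{thm:II}
Let $(\beta,\sigma^2)\in\cC_{II}$. For $u\in\cB$, let $Z^{(u)}_\infty$ be the almost sure limit of $\sum_w(\sqrt2t-X_w(t))e^{\sqrt2X_w(t)-2t}$, where $w$ runs over the descendants of $u$ at time $t$. Then $\bar Z_\infty=\sum_{u\in\cB}Z^{(u)}_\infty$ is almost surely finite,
\[
  \sum_{u\in\cN^2_t}\delta_{X_u(t)-m_t}\ \Longrightarrow\ \mathrm{DPPP}\big(\sqrt2c_\star\bar Z_\infty e^{-\sqrt2x}\dd x,\fD^\star\big),
\]
and $\P(\hat M_t\le m_t+x)\to\E\exp(-c_\star\bar Z_\infty e^{-\sqrt2x})$ for every $x\in\R$.
\end{theorem}

\begin{theorem}[Anomalous spreading]
\label{thm:III}
Let $(\beta,\sigma^2)\in\cC_{III}$. Put
\[
  \theta=\sqrt{\frac{2(\beta-1)}{1-\sigma^2}},\qquad v=\frac{\beta-\sigma^2}{\sqrt{2(1-\sigma^2)(\beta-1)}},\qquad c_{(III)}=\frac{\alpha C(\theta)}{2(\beta-1)},
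\]
and let $W_\infty(\theta)$ be the almost sure limit of the martingale $W_t(\theta)=\sum_{u\in\cN^1_t}e^{\theta X_u(t)-(\beta+\sigma^2\theta^2/2)t}$. Then
\[
  \sum_{u\in\cN^2_t}\delta_{X_u(t)-vt}\ \Longrightarrow\ \mathrm{DPPP}\big(\theta c_{(III)}W_\infty(\theta)e^{-\theta x}\dd x,\fD^\theta\big),
\]
and $\P(\hat M_t\le vt+x)\to\E\exp(-c_{(III)}W_\infty(\theta)e^{-\theta x})$ for every $x\in\R$. Here $C(\theta)$ and $\fD^\theta$ are the large deviation constant and decoration law of the standard BBM, defined in \eqref{eq:ld}.
\end{theorem}

\begin{remark}
Two misprints in the arXiv version of \cite{BM} are corrected above. The numerator of $v$ appears there as $\sigma^2-\beta$ in Theorem~1.3. The condition $\beta>1$ is missing from the formula for $\cC_{III}$, although it holds in the phase diagram and is used in the proof. The maximum over both types is treated in Remark~\ref{rem:all}.
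\end{remark}

Section~\ref{sec:discuss} explains the method and its sources. Sections~\ref{sec:facts} and~\ref{sec:moments} contain the preliminaries. Theorems~\ref{thm:II}, \ref{thm:I} and~\ref{thm:III} are proved in Sections~\ref{sec:II}, \ref{sec:I} and~\ref{sec:III}, which can be read independently.

\section{Discussion of the proofs}
\label{sec:discuss}

\subsection{Exponential weights and heuristic}

In the mean, the weight $\sum_ue^{\lambda X_u}$ of a population of type $i$ grows at the exponential rate
\[
  \kappa_1(\lambda)=\beta+\frac{\sigma^2\lambda^2}2,\qquad\kappa_2(\lambda)=1+\frac{\lambda^2}2.
\]
In $\cC_{II}$, one can choose $\lambda$ so that the weight of type~$1$ decays in the frame of the front. Late founders then contribute a summable amount, and dominated convergence gives the theorem. In $\cC_I$, one can choose $\lambda$ so that the weight of type~$2$ decays. Only recent founders then matter, and they act as a further decoration of the front of type~$1$.

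In $\cC_{III}$, the weights of both types are conserved at $\lambda=\theta$. The linearised evolution then sees the time $s$ of the change of type only through the total variance $\sigma^2s+(t-s)$. Integrating over $s$ produces the Green function of a Brownian motion with drift $\theta$, which equals the constant $1/\theta$ ahead of the starting point. This explains both the absence of a logarithmic correction and the value of $c_{(III)}$.

\subsection{Relation to earlier work}

The only earlier proof of Theorems~\ref{thm:I}--\ref{thm:III} that we know is the one in \cite{BM}. The boundaries of the three regions, which we do not consider, are treated in \cite{Bel22,MR}. The argument of \cite{BM} first localises the founders of the extremal particles. In $\cC_I$ and $\cC_{II}$ it uses barrier estimates, the tail of $Z_\infty$, and a characterisation of point processes invariant under branching. In $\cC_{III}$ it uses a time-integrated central limit theorem for the additive martingale and a uniform large deviation estimate for Laplace functionals. None of these steps is needed here, and no lemma proved in \cite{BM} is used. The three single-type results that we quote in Section~\ref{subsec:known} are also inputs of \cite{BM}.

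Several ideas are borrowed. The picture of early founders in $\cC_{II}$ and recent founders in $\cC_I$, and the approximation by $\hat\cE^R_t$ in Section~\ref{sec:I}, come from \cite{BM}. Holzer \cite{Hol14} traced anomalous speeds to poles of the pointwise Green function of the linearised system, and Lemma~\ref{lem:green} can be seen as a real-variable evaluation of the residue. The identity \eqref{eq:mass} for the weighted mass of an F-KPP solution is used in \cite{BBD,Bru}, and Brunet \cite{Bru} identifies the limiting mass with the large deviation prefactor. The conditioning at a fixed time in Section~\ref{sec:III} is that of Lalley and Sellke \cite{LS}.

Fractional moments of supercritical exponential sums were studied by Hu and Shi \cite{HS}; see also Madaule \cite{Mad}. For a two-type model with competition, Belloum \cite[Lemmas 3.1 and 3.2]{Bel26} obtains a bound of the form of Lemma~\ref{lem:frac} from the level set estimates of \cite{CHL}, and uses it on unit time blocks as we do in Lemma~\ref{lem:old}. Our proof of Lemma~\ref{lem:frac} is different. It uses the principle that many high particles force a high maximum later, which appears for the Gaussian free field in \cite{DZ}. Finally, Lemma~\ref{lem:closed} is an elementary substitute for Maillard's theorem on stable point processes \cite{Mai}.

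\section{Preliminary results on the branching Brownian motion}
\label{sec:facts}

This section concerns the standard BBM. Throughout the paper, $K$ denotes a finite constant that may change from line to line and never depends on time or position.

\subsection{Laplace functionals}

Let $\cT$ be the set of bounded continuous functions $\phi:\R\to[0,\infty)$ that vanish on some half-line $(-\infty,-A]$. Such a function satisfies $\phi(x)\le Ke^{\lambda x}$ for each $\lambda\ge0$. For $\theta>0$, a measurable $\phi\ge0$ and a countable sum of Dirac masses $\mu$, set
\[
  F^\theta_\phi(\mu)=\int_\R\big(1-e^{-\pair{\mu,\phi(z+\cdot)}}\big)\,\theta e^{-\theta z}\dd z.
\]
Translating $\mu$ by $y$ multiplies $F^\theta_\phi(\mu)$ by $e^{\theta y}$. If $\mu$ lives on $(-\infty,0]$ and $\phi$ vanishes on $(-\infty,-A]$, then $F^\theta_\phi(\mu)\le e^{\theta A}$. We write $\nu(F)=\int F\dd\nu$. By the exponential formula for Poisson processes, a DPPP($\theta Ze^{-\theta x}\dd x,\fD$) has Laplace functional $\E\exp(-Z\,\fD(F^\theta_\phi))$.

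\begin{lemma}
\label{lem:criterion}
Let $Z\in[0,\infty)$ be random and $\fD$ be a decoration law. Suppose that the point processes $\cE_t$ satisfy $\E e^{-\pair{\cE_t,\phi}}\to\E\exp(-Z\,\fD(F^\theta_\phi))$ for all $\phi\in\cT$. Then $\cE_t\Longrightarrow\mathrm{DPPP}(\theta Ze^{-\theta x}\dd x,\fD)$, and $\P(\max\cE_t\le x)\to\E\exp(-Ze^{-\theta x})$ for all $x$.
\end{lemma}

\begin{proof}
The first claim is the usual Laplace criterion. For the second, let $a<b$ and choose $\phi\in\cT$ with $n\1_{[b,\infty)}\le\phi\le n\1_{(a,\infty)}$. Then
\[
  \P(\max\cE_t\le a)\le\E e^{-\pair{\cE_t,\phi}}\le\P(\max\cE_t\le b)+e^{-n},\qquad(1-e^{-n})e^{-\theta b}\le\fD(F^\theta_\phi)\le e^{-\theta a}.
\]
Take $a=x$ or $b=x$, let $t\to\infty$, and then let $n\to\infty$ and $b-a\to0$.
\end{proof}

\subsection{Maximal displacement and decorations}
\label{subsec:known}

We quote three results.

\paragraph{The right tail.} For all $t,x\ge0$, we have $\P(M_t\ge m_t+x)\le K(1+x)e^{-\sqrt2x}$. This goes back to Bramson; see \cite[Corollary 10]{ABK12} or \cite[Lemma 2.8]{CHL}. We only use the consequence
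\begin{equation}
  \label{eq:tail}
  \sup_{t\ge0}\E e^{\lambda(M_t-m_t)}<\infty\qquad\text{for }0<\lambda<\sqrt2.
\end{equation}

\paragraph{The extremal process.} We use \eqref{eq:abbs} in the following form: if $\phi\in\cT$ and $y_t\to y$, then
\begin{equation}
  \label{eq:laplace}
  \E\exp\Big(-\sum_{u\in\cN_t}\phi(X_u(t)-m_t+y_t)\Big)\longrightarrow\E\exp\Big(-c_\star e^{\sqrt2y}Z_\infty\,\fD^\star(F^{\sqrt2}_\phi)\Big).
\end{equation}
For compactly supported $\phi$ this is \eqref{eq:abbs} and the continuity of translations. The general case follows by cutting $\phi$ off far to the right, using \eqref{eq:tail}.

\paragraph{Large deviations.} Let $\rho>\sqrt2$ and $\cE^*_t=\sum_{u\in\cN_t}\delta_{X_u(t)-M_t}$. By \cite{CR,BH,BBCM}, there are $C(\rho)>0$ and a decoration law $\fD^\rho$ such that
\begin{equation}
  \label{eq:ld}
  \P(M_t\ge\rho t)\sim\frac{C(\rho)}{\rho\sqrt{2\pi t}}e^{-(\rho^2/2-1)t}\qquad\text{and}\qquad\P(\cE^*_t\in\cdot\mid M_t\ge\rho t)\to\fD^\rho\quad\text{weakly}.
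\end{equation}
These objects have the following description. Take a Brownian motion $B$, a Poisson process $(\tau_k)$ of rate $2$ and standard BBMs $X^{(k)}$, all independent. For $t\in[0,\infty]$, put
\[
  \tilde\cD_t=\delta_0+\sum_{k:\,\tau_k\le t}\ \sum_{u\in\cN^{(k)}_{\tau_k}}\delta_{B_{\tau_k}-\rho\tau_k+X^{(k)}_u(\tau_k)},\qquad G_t=\{\tilde\cD_t((0,\infty))=0\}.
\]
Theorem 1.1 and Lemma 2.1 of \cite{BBCM} state, in our normalisation, that $C(\rho)=\P(G_\infty)$, that $\fD^\rho$ is the law of $\tilde\cD_\infty$ given $G_\infty$, and that
\[
  \E\big[e^{\rho M_t-\kappa_2(\rho)t}F(\cE^*_t)\big]=\E\big[F(\tilde\cD_t)\1_{G_t}\big]\qquad\text{for }t<\infty\text{ and measurable }F\ge0.
\]
As $t\to\infty$, $F^\rho_\phi(\tilde\cD_t)$ increases to $F^\rho_\phi(\tilde\cD_\infty)$ and $G_t$ decreases to $G_\infty$. Bounded convergence therefore gives
\begin{equation}
  \label{eq:spine}
  \lim_{t\to\infty}\E\big[e^{\rho M_t-\kappa_2(\rho)t}F^\rho_\phi(\cE^*_t)\big]=C(\rho)\,\fD^\rho(F^\rho_\phi),\qquad\phi\in\cT.
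\end{equation}
This formula will only serve to name a limit whose existence we prove directly.

\subsection{A fractional moment}

\begin{lemma}
\label{lem:frac}
For every $\lambda>\sqrt2$, we have $\displaystyle\sup_{s\ge0}\E\Big[\Big(\sum_{u\in\cN_s}e^{\lambda(X_u(s)-m_s)}\Big)^{1/\lambda}\Big]<\infty$.
\end{lemma}

\begin{proof}
Fix $\rho\in(\sqrt2,\lambda)$. Since $\rho^2/2-1<\rho(\rho-\sqrt2)$, \eqref{eq:ld} provides $c>0$ such that $\P(M_r\ge\rho r)\ge ce^{-\rho(\rho-\sqrt2)r}$ for all $r\ge0$. (For bounded $r$, follow a single particle.)

Let $X^{[n]}_s$ be the $n$th largest position at time $s$, or $-\infty$ if there are fewer than $n$ particles. Choose $r$ with $e^{\rho(\rho-\sqrt2)r}=n$. Given the process up to time $s$, each of the $n$ rightmost particles has, independently and with probability at least $c/n$, a descendant at time $s+r$ that has advanced by at least $\rho r$. So $M_{s+r}\ge X^{[n]}_s+\rho r$ with conditional probability at least $1-e^{-c}$. As $m_{s+r}\le m_s+\sqrt2r$ and $e^{(\rho-\sqrt2)r}=n^{1/\rho}$, we obtain from \eqref{eq:tail}
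\[
  (1-e^{-c})\,n^{1/\rho}\,\E e^{X^{[n]}_s-m_s}\le\E e^{M_{s+r}-m_{s+r}}\le K.
\]
Group the particles by rank into the blocks $[2^j,2^{j+1})$. By subadditivity of $x\mapsto x^{1/\lambda}$, the expectation in the statement is at most
\[
  \sum_{j\ge0}2^{j/\lambda}\,\E e^{X^{[2^j]}_s-m_s}\le K\sum_{j\ge0}2^{j(1/\lambda-1/\rho)}<\infty.\qedhere
\]
\end{proof}

\section{Multitype first moments}
\label{sec:moments}

Write $x_u$ for the birth position of $u\in\cB$. Given the particles of type~$1$, the pairs $(T(u),x_u)$ form a Poisson process with intensity $\alpha\,\dd s\sum_{w\in\cN^1_s}\delta_{X_w(s)}$. Since $\E\sum_{w\in\cN^1_s}e^{\lambda X_w(s)}=e^{\kappa_1(\lambda)s}$, and likewise for a family of type~$2$, we have for measurable $h\ge0$
\begin{align}
  \label{eq:founders}
  \E\sum_{u\in\cB}h(T(u))e^{\lambda x_u}&=\alpha\int_0^\infty h(s)e^{\kappa_1(\lambda)s}\dd s,\\
  \label{eq:mto}
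  \E\sum_{u\in\cN^2_t}h(T(u))e^{\lambda X_u(t)}&=\alpha\int_0^th(s)e^{\kappa_1(\lambda)s+\kappa_2(\lambda)(t-s)}\dd s.
\end{align}
The shape of the three regions enters the proofs only through the next lemma. In it, $\theta$ and $v$ are as in the corresponding theorem.

\begin{lemma}
\label{lem:exponents}
\begin{enumerate}
  \item In $\cC_I$, there is $\lambda>\theta$ with $\kappa_2(\lambda)<\lambda v$.
  \item In $\cC_{II}$, there is $\lambda\in(0,\sqrt2)$ with $\kappa_1(\lambda)<\sqrt2\lambda$.
  \item In $\cC_{III}$, we have $\kappa_1(\theta)=\kappa_2(\theta)=\theta v$, $\sigma^2\theta<v<\theta$ and $v>\sqrt2$. Moreover, there is $\lambda\in(\theta,2\theta]$ with $\kappa_1(\lambda)<\lambda v$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\beta\le1$, then $\theta<\sqrt2<v$ and we take $\lambda=\sqrt2$. If $\beta>1$, then $\kappa_2(\theta)=1+\beta/\sigma^2<2\beta=\theta v$ and we take $\lambda$ slightly above $\theta$.

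2. At $\lambda=\sqrt2\min(\beta,1)$, the inequality reads $\beta\sigma^2<1$ if $\beta\le1$, and $\beta+\sigma^2<2$ if $\beta>1$. Decrease this $\lambda$ slightly.

3. Here $\sigma^2<1<\beta$, and the three quantities equal $(\beta-\sigma^2)/(1-\sigma^2)$. Thus $v=\frac1\theta+\frac\theta2=\frac\beta\theta+\frac{\sigma^2\theta}2$. The condition $\beta+\sigma^2>2$ means $\theta^2>2$, which gives $\sqrt2<v<\theta$. The condition $\sigma^2<\frac\beta{2\beta-1}$ means $\sigma^2\theta^2<2\beta$, which gives $v>\sigma^2\theta=\kappa_1'(\theta)$. Take $\lambda$ slightly above $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:II}}
\label{sec:II}

Let $(\beta,\sigma^2)\in\cC_{II}$, take $\lambda$ from Lemma~\ref{lem:exponents}, and put $\hat\cE_t=\sum_{u\in\cN^2_t}\delta_{X_u(t)-m_t}$. Given $\mathcal G=\sigma((T(u),x_u),u\in\cB)$, the families of the founders are independent standard BBMs. Since the critical additive martingale $\sum_{u\in\cN_t}e^{\sqrt2X_u(t)-2t}$ of a standard BBM tends to $0$ \cite{LS}, the variables $Z^{(u)}_\infty$ are conditionally independent and distributed as $e^{\sqrt2x_u-2T(u)}Z_\infty$.

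Fix a nonzero $\phi\in\cT$ vanishing on $(-\infty,-A]$, and put $c=c_\star\fD^\star(F^{\sqrt2}_\phi)>0$. Let $1-a_u(t)$ be the conditional Laplace functional at $\phi$ of the contribution of the family of $u$ to $\hat\cE_t$, with $a_u(t)=0$ for $t<T(u)$. Then
\[
  \E\big[e^{-\pair{\hat\cE_t,\phi}}\,\big|\,\mathcal G\big]=\prod_{u\in\cB}(1-a_u(t)).
\]
As $m_t-m_{t-s}\to\sqrt2s$ for fixed $s$, \eqref{eq:laplace} shows that $1-a_u(t)\to\E[\exp(-cZ^{(u)}_\infty)\mid\mathcal G]$ for each $u$.

To exchange limit and product, note that $a_u(t)$ is at most the conditional probability that the family of $u$ exceeds $m_t-A$ at time $t$. Since $\log_+t-\log_+(t-s)\le\log(1+s)$, Markov's inequality and \eqref{eq:tail} give
\[
  a_u(t)\le Ke^{\lambda(A+x_u+m_{t-T(u)}-m_t)}\le Ke^{\lambda A}(1+T(u))^{3/2}e^{\lambda(x_u-\sqrt2T(u))}=:b_u,
\]
where $K$ does not depend on $\phi$ or $A$. By \eqref{eq:founders},
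\[
  \E\sum_{u\in\cB}b_u=K\alpha e^{\lambda A}\int_0^\infty(1+s)^{3/2}e^{(\kappa_1(\lambda)-\sqrt2\lambda)s}\dd s\le K'e^{\lambda A}<\infty.
\]
Dominated convergence, first in the product and then in the expectation, yields
\[
  \lim_{t\to\infty}\E e^{-\pair{\hat\cE_t,\phi}}=\E e^{-c\bar Z_\infty}.
\]
The same bound shows that $\P(\bar Z_\infty=\infty)\le1-\E e^{-c\bar Z_\infty}\le K'e^{\lambda A}$. Moving the support of $\phi$ to the right, so that $A\to-\infty$, proves that $\bar Z_\infty$ is almost surely finite. Lemma~\ref{lem:criterion} completes the proof.\qed

\section{Proof of Theorem \ref{thm:I}}
\label{sec:I}

Let $(\beta,\sigma^2)\in\cC_I$ and take $\lambda>\theta$ from Lemma~\ref{lem:exponents}. We abbreviate $F^\theta_\phi$ to $F_\phi$, and set
\[
  \hat\cE_t=\sum_{u\in\cN^2_t}\delta_{X_u(t)-m^{(I)}_t},\qquad\hat\cE^R_t=\sum_{u\in\cN^2_t,\ T(u)>t-R}\delta_{X_u(t)-m^{(I)}_t},\qquad Y_s=\sum_{u\in\cN^1_s}e^{\lambda(X_u(s)-m^{(I)}_s)}.
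\]
The particles of type~$1$ are a standard BBM with time multiplied by $\beta$ and space by $\sigma/\sqrt\beta$. Hence Lemma~\ref{lem:frac} gives $\sup_s\E Y_s^\gamma<\infty$ for $\gamma=\theta/(\sqrt2\lambda)\in(0,1)$. Similarly, by \eqref{eq:laplace} there are $c_1>0$ and a decoration law $\fD_1$ such that, for $\psi\in\cT$ and $y_s\to0$,
\begin{equation}
  \label{eq:laplace1}
  \E\exp\Big(-\sum_{u\in\cN^1_s}\psi(X_u(s)-m^{(I)}_s+y_s)\Big)\longrightarrow\E\exp\big(-c_1Z^{(1)}_\infty\,\fD_1(F_\psi)\big).
\end{equation}
We will use repeatedly that $0\le e^{-a}-e^{-a-b}\le b^\gamma$ for $a,b\ge0$. We first discard the old families.

\begin{lemma}
\label{lem:old}
There is $\delta>0$ such that, for every $\phi\in\cT$, we have $\E\big[\pair{\hat\cE_t-\hat\cE^R_t,\phi}^\gamma\big]\le Ke^{-\delta R}$ for all $t\ge R\ge0$.
\end{lemma}

\begin{proof}
For an integer $k\in[0,t]$, let $H_k$ be the sum of $e^{\lambda(X_u(t)-m^{(I)}_t)}$ over the $u\in\cN^2_t$ with $k\le T(u)<k+1$. Let $\mathcal F_k$ be the history of the process up to time $k$. Applying \eqref{eq:mto} to each particle of $\cN^1_k$, we get
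\[
  \E[H_k\mid\mathcal F_k]\le Ke^{\kappa_2(\lambda)(t-k)-\lambda(m^{(I)}_t-m^{(I)}_k)}Y_k\le K(1+t-k)^{\frac{3\lambda}{2\theta}}e^{(\kappa_2(\lambda)-\lambda v)(t-k)}Y_k.
\]
Since $\kappa_2(\lambda)<\lambda v$, conditional Jensen's inequality gives $\E H_k^\gamma\le Ke^{-\delta(t-k)}$ for some $\delta>0$. Finally, $\pair{\hat\cE_t-\hat\cE^R_t,\phi}\le K\sum_{k\le t-R}H_k$, and $x\mapsto x^\gamma$ is subadditive.
\end{proof}

The recent families decorate the front of type~$1$. Sample a point measure from $\fD_1$, and start an independent two-type BBM from a particle of type~$1$ at each atom. Record the positions of the particles of type~$2$ at time $R$, translated by $-vR$. Let $\nu_R$ be $c_1$ times the law of this countable configuration.

\begin{lemma}
\label{lem:recent}
For $R>0$ and $\phi\in\cT$, we have $\lim_{t\to\infty}\E e^{-\pair{\hat\cE^R_t,\phi}}=\E\exp\big(-Z^{(1)}_\infty\,\nu_R(F_\phi)\big)$.
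\end{lemma}

\begin{proof}
Put $\psi(x)=-\log\E\exp\big(-\sum_{u\in\cN^2_R}\phi(x+X_u(R)-vR)\big)$. By construction, $\nu_R(F_\phi)=c_1\fD_1(F_\psi)$. By the branching property at time $s=t-R$, the expectation $\E e^{-\pair{\hat\cE^R_t,\phi}}$ is the left-hand side of \eqref{eq:laplace1}, with $y_s=m^{(I)}_s+vR-m^{(I)}_{s+R}\to0$. So it suffices to extend \eqref{eq:laplace1} to this $\psi$.

The function $\psi$ is continuous. By Jensen's inequality and \eqref{eq:mto}, it is bounded and satisfies $\psi(x)\le Ke^{(\lambda+1)x}$. For $L\ge0$, choose $\psi_L\in\cT$, increasing in $L$, with $\psi_L\le\psi$ and $\psi_L=\psi$ on $[-L,\infty)$. Then $\psi(x)-\psi_L(x)\le Ke^{-L}e^{\lambda x}$. Replacing $\psi$ by $\psi_L$ thus changes the left-hand side of \eqref{eq:laplace1} by at most $Ke^{-\gamma L}\sup_s\E Y_s^\gamma$. On the right-hand side, $\fD_1(F_{\psi_L})$ increases to $\fD_1(F_\psi)$. Let $s\to\infty$, then $L\to\infty$.
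\end{proof}

It remains to see that the decorated Poisson form survives the limit $R\to\infty$. Fix $\phi_0\in\cT$ with $\phi_0\ge\1_{[0,\infty)}$.

\begin{lemma}
\label{lem:closed}
Let $(\nu_n)$ be measures on the countable sums of Dirac masses on $\R$, such that $\nu_n(F_\phi)$ increases to a limit $\Lambda(\phi)$ for every $\phi\in\cT$. Suppose that $\Lambda(\phi_0)>0$ and that $\Lambda(\epsilon\phi_0)\to0$ as $\epsilon\downarrow0$. Then there are $c\in(0,\infty)$ and a decoration law $\fD$ such that $\Lambda(\phi)=c\,\fD(F_\phi)$ for all $\phi\in\cT$.
\end{lemma}

\begin{proof}
If $\mu([y,\infty))=\infty$, then $F_{\epsilon\phi_0}(\mu)\ge e^{\theta y}$ for every $\epsilon>0$. Consequently,
\begin{equation}
  \label{eq:finite}
  \text{if }\nu(F_{\epsilon\phi_0})\le\Lambda(\epsilon\phi_0)\text{ for all }\epsilon>0,\text{ then $\nu$-almost every $\mu$ is finite on right half-lines.}
\end{equation}
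This applies to each $\nu_n$. Discard $\mu=0$, translate every other $\mu$ so that its rightmost atom is at $0$, and give it the weight $e^{\theta\max\mu}$. This leaves $\nu_n(F_\phi)$ unchanged. Listing the atoms in decreasing order, we may therefore view $\nu_n$ as a measure on the compact metrisable space
\[
  \mathbb D=\{d\in[-\infty,0]^{\mathbb N}:0=d_1\ge d_2\ge\cdots\},
\]
where entries equal to $-\infty$ stand for absent atoms. On $\mathbb D$ we have $F_{\epsilon\phi_0}\ge1-e^{-\epsilon}$, so the masses of the $\nu_n$ are bounded. Let $\nu$ be a weak subsequential limit.

Each $F_\phi$ is bounded on $\mathbb D$, and lower semicontinuous by Fatou's lemma. Hence $\nu(F_\phi)\le\Lambda(\phi)$, and \eqref{eq:finite} shows that $d_j\to-\infty$ for $\nu$-almost every $d$. At such a point $F_\phi$ is continuous: for each $z$, only a fixed finite number of terms of $\sum_j\phi(z+d'_j)$ can be nonzero when $d'$ is close to $d$, and bounded convergence applies. Thus $\nu(F_\phi)=\Lambda(\phi)$. Take $c=\nu(\mathbb D)$, which is positive since $\Lambda(\phi_0)>0$, and $\fD=\nu/c$.
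\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
The measure $\hat\cE^R_t$ increases with $R$, and $0<Z^{(1)}_\infty<\infty$. By Lemma~\ref{lem:recent}, $\nu_R(F_\phi)$ therefore increases to some $\Lambda(\phi)\in[0,\infty]$. Lemma~\ref{lem:old} then gives
\[
  \lim_{t\to\infty}\E e^{-\pair{\hat\cE_t,\phi}}=\E\exp\big(-Z^{(1)}_\infty\Lambda(\phi)\big),\qquad\phi\in\cT.
\]
We have $\Lambda(\phi_0)\ge\nu_1(F_{\phi_0})>0$, because $\cN^2_1$ is nonempty with positive probability. Lemma~\ref{lem:old} with $R=0$ gives $1-\E\exp(-Z^{(1)}_\infty\Lambda(\epsilon\phi_0))\le K\epsilon^\gamma$, so $\Lambda(\epsilon\phi_0)\to0$. Lemmas~\ref{lem:closed} and~\ref{lem:criterion} complete the proof.
\end{proof}

\section{The anomalous spreading case}
\label{sec:III}

Let $(\beta,\sigma^2)\in\cC_{III}$. Take $\lambda\in(\theta,2\theta]$ from Lemma~\ref{lem:exponents} and put $\delta=\lambda v-\kappa_1(\lambda)>0$. Fix $\phi\in\cT$, and define
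\[
  f_t(x)=1-\E\exp\Big(-\sum_{u\in\cN^2_t}\phi(x+X_u(t)-vt)\Big).
\]
Let $g_t(x)$ be the same quantity for the process started from one particle of type~$2$. Thus $f_0=0$ and $g_0=1-e^{-\phi}$. The first moment semigroups of the two types, in the frame moving at speed $v$, are
\[
  S^1_th(x)=e^{\beta t}\,\E h(x+\sigma B_t-vt),\qquad S^2_th(x)=e^t\,\E h(x+B_t-vt),
\]
where $B$ is a standard Brownian motion. The operator $S^i_t$ multiplies the function $x\mapsto e^{\eta x}$ by $e^{(\kappa_i(\eta)-\eta v)t}$.

Decomposing at the first branching event, as in McKean \cite{McK}, shows that $f$ and $g$ are bounded mild solutions of
\[
  \partial_tf=\tfrac{\sigma^2}2f''-vf'+\beta f(1-f)+\alpha(1-f)g,\qquad\partial_tg=\tfrac12g''-vg'+g(1-g).
\]
In Duhamel form,
\begin{align}
  \label{eq:g}
  g_t&=S^2_tg_0-\int_0^tS^2_{t-r}(g_r^2)\,\dd r,\\
  \label{eq:f}
  f_t&=\ell_t-\int_0^tS^1_s\big(\beta f_{t-s}^2+\alpha f_{t-s}g_{t-s}\big)\dd s,\qquad\text{where }\ell_t=\alpha\int_0^tS^1_sg_{t-s}\,\dd s.
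\end{align}
We study these equations through the weighted mass and the kernel
\[
  J(h)=\int_\R e^{-\theta y}h(y)\,\dd y,\qquad Q_t=\int_0^tS^1_sS^2_{t-s}\,\dd s.
\]
The following computation is the heart of the proof.

\begin{lemma}
\label{lem:green}
If $h\ge0$ and $J(h)<\infty$, then for all $x\in\R$ and $t\ge0$,
\[
  Q_th(x)\le\frac{J(h)\,e^{\theta x}}{\theta(1-\sigma^2)},\qquad\text{and}\qquad\lim_{t\to\infty}Q_th(x)=\frac{J(h)\,e^{\theta x}}{\theta(1-\sigma^2)}.
\]
\end{lemma}

\begin{proof}
Put $V=\sigma^2s+t-s$. As $\kappa_1(\theta)=\kappa_2(\theta)=\theta v$, we have $\beta s+t-s=\theta vt-\theta^2V/2$, so
\[
  S^1_sS^2_{t-s}h(x)=e^{\theta vt-\theta^2V/2}\,\E h(x+B_V-vt).
\]
Write out the Gaussian density, complete the square, and change variable from $s$ to $V$. This gives
\[
  Q_th(x)=\frac{e^{\theta x}}{1-\sigma^2}\int_\R e^{-\theta y}h(y)\,q_t(y-x)\,\dd y,\qquad q_t(y)=\int_{\sigma^2t}^te^{-\frac{(y+vt-\theta V)^2}{2V}}\frac{\dd V}{\sqrt{2\pi V}}.
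\]
By dominated convergence, it suffices to show that $q_t\le1/\theta$ and that $q_t\to1/\theta$ pointwise. The bound follows from the formula for the Green function of Brownian motion with drift $\theta$,
\[
  \int_0^\infty e^{-\frac{(z-\theta V)^2}{2V}}\frac{\dd V}{\sqrt{2\pi V}}=\frac{e^{\theta(z-|z|)}}\theta\le\frac1\theta.
\]
For the limit, substitute $V=vt/\theta+w\sqrt t$. Since $\sigma^2<v/\theta<1$, the range of $w$ increases to $\R$, and Fatou's lemma gives
\[
  \liminf_{t\to\infty}q_t(y)\ge\int_\R e^{-\frac{\theta^2w^2}{2v/\theta}}\frac{\dd w}{\sqrt{2\pi v/\theta}}=\frac1\theta.\qedhere
\]
\end{proof}

We deduce the behaviour of $f_t$ for a starting point far to the left. Put $\Gamma=c_{(III)}\fD^\theta(F^\theta_\phi)$.

\begin{lemma}
\label{lem:left}
For all $x\in\R$, we have $\displaystyle\limsup_{t\to\infty}\big|1-f_t(x)-\exp(-\Gamma e^{\theta x})\big|\le Ke^{\lambda x}$.
\end{lemma}

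\begin{proof}
Since $\kappa_2(\theta)=\theta v$, the semigroup $S^2$ preserves $J$. Applying $J$ to \eqref{eq:g} gives
\begin{equation}
  \label{eq:mass}
  J(g_t)=J(g_0)-\int_0^tJ(g_r^2)\,\dd r.
\end{equation}
In particular $\int_0^\infty J(g_r^2)\,\dd r\le J(g_0)<\infty$. Inserting \eqref{eq:g} into the definition of $\ell_t$ gives, by Fubini's theorem,
\[
  \ell_t=\alpha Q_tg_0-\alpha\int_0^tQ_{t-r}(g_r^2)\,\dd r.
\]
By Lemma~\ref{lem:green}, dominated convergence and \eqref{eq:mass}, we obtain $\ell_t(x)\le Ke^{\theta x}$ and
\[
  \lim_{t\to\infty}\ell_t(x)=\frac{\alpha e^{\theta x}}{\theta(1-\sigma^2)}\Big(J(g_0)-\int_0^\infty J(g_r^2)\,\dd r\Big)=\frac{\alpha e^{\theta x}}{\theta(1-\sigma^2)}\lim_{t\to\infty}J(g_t).
\]
To identify this limit, recall that $g_t$ is a functional of a standard BBM. The substitution $z=y+M_t-vt$ in the integral defining $J(g_t)$ shows that
\[
  \theta J(g_t)=\E\big[e^{\theta M_t-\kappa_2(\theta)t}F^\theta_\phi(\cE^*_t)\big].
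\]
As $\theta>\sqrt2$, this tends to $C(\theta)\fD^\theta(F^\theta_\phi)$ by \eqref{eq:spine}. Since $\theta^2(1-\sigma^2)=2(\beta-1)$, we conclude that $\ell_t(x)\to\Gamma e^{\theta x}$.

We now bound the nonlinear term in \eqref{eq:f}. We have $f_t\le\ell_t$ and $g_t\le S^2_tg_0$, so both $f_t(x)$ and $g_t(x)$ are at most $\min(1,Ke^{\theta x})$. As $\lambda\le2\theta$, the products $f_t(x)^2$ and $f_t(x)g_t(x)$ are at most $Ke^{\lambda x}$. Therefore
\[
  0\le\ell_t(x)-f_t(x)\le Ke^{\lambda x}\int_0^\infty e^{-\delta s}\dd s.
\]
The lemma follows from the inequality $|1-a-e^{-a}|\le\min(a,a^2)\le a^{\lambda/\theta}$, applied to $a=\Gamma e^{\theta x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Fix $r\ge0$ and write $y_u=X_u(r)-vr$. By the branching property at time $r$,
\[
  1-f_{r+t}(0)=\E\Big[\prod_{u\in\cN^1_r}\big(1-f_t(y_u)\big)\prod_{u\in\cN^2_r}\big(1-g_t(y_u)\big)\Big].
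\]
The second product tends to $1$ as $t\to\infty$, because $g_t(x)\le S^2_tg_0(x)\le Ke^{\sqrt2x+(2-\sqrt2v)t}$ and $v>\sqrt2$. We compare the first product with
\[
  \prod_{u\in\cN^1_r}\exp(-\Gamma e^{\theta y_u})=e^{-\Gamma W_r(\theta)},
\]
using $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for $a_i,b_i\in[0,1]$. Lemma~\ref{lem:left} and the reverse Fatou lemma, which applies since the products lie in $[0,1]$, give
\[
  \limsup_{t\to\infty}\big|1-f_t(0)-\E e^{-\Gamma W_r(\theta)}\big|\le K\,\E\sum_{u\in\cN^1_r}e^{\lambda y_u}=Ke^{-\delta r}.
\]
Letting $r\to\infty$, we find that $1-f_t(0)\to\E\exp\big(-c_{(III)}W_\infty(\theta)\,\fD^\theta(F^\theta_\phi)\big)$ for every $\phi\in\cT$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{remark}
\label{rem:all}
One may also count the particles of both types. In $\cC_{II}$ and $\cC_{III}$ the limits do not change. Indeed, with $\lambda$ as in Lemma~\ref{lem:exponents}, the mean weight $\E\sum_{u\in\cN^1_t}e^{\lambda X_u(t)}$, seen from the front, tends to $0$.

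In $\cC_I$, add the particles of type~$1$ to $\hat\cE_t$, $\hat\cE^R_t$, $\nu_R$ and $\psi$. Lemma~\ref{lem:old} is unaffected, and the bound on $\Lambda(\epsilon\phi_0)$ gains a term $K\epsilon^\gamma\sup_t\E Y_t^\gamma$. The same proof then gives Theorem~\ref{thm:I} for the whole population and its maximum, with another constant and another decoration law.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet and Z.~Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.

\bibitem{ABK12} L.-P.~Arguin, A.~Bovier and N.~Kistler. Poissonian statistics in the extremal process of branching Brownian motion. \emph{Ann. Appl. Probab.} 22 (2012), 1693--1711.

\bibitem{ABK13} L.-P.~Arguin, A.~Bovier and N.~Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.

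\bibitem{Bel22} M.~A.~Belloum. The extremal process of a cascading family of branching Brownian motion. arXiv:2202.01584.

\bibitem{Bel26} M.~A.~Belloum. Extremes of reducible two-type branching Brownian motion with local competition. arXiv:2612.13284.

\bibitem{BM} M.~A.~Belloum and B.~Mallein. Anomalous spreading in reducible multitype branching Brownian motion. \emph{Electron. J. Probab.} 26 (2021), no.~61. arXiv:2011.03223.

\bibitem{BBCM} J.~Berestycki, \'E.~Brunet, A.~Cortines and B.~Mallein. A simple backward construction of branching Brownian motion with large displacement and applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022). arXiv:1810.05809.

\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. arXiv:1802.03262.

\bibitem{Big12} J.~D.~Biggins. Spreading speeds in reducible multitype branching random walk. \emph{Ann. Appl. Probab.} 22 (2012), 1778--1821.

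\bibitem{BH} A.~Bovier and L.~Hartung. The extremal process of two-speed branching Brownian motion. \emph{Electron. J. Probab.} 19 (2014), no.~18.

\bibitem{Bra78} M.~Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

\bibitem{Bra83} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{Bru} \'E.~Brunet. Ahead of the Fisher-KPP front. arXiv:2302.09968.

\bibitem{CR} B.~Chauvin and A.~Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields} 80 (1988), 299--314.

\bibitem{CHL} A.~Cortines, L.~Hartung and O.~Louidor. The structure of extreme level sets in branching Brownian motion. \emph{Ann. Probab.} 47 (2019), 2257--2302.

\bibitem{DZ} J.~Ding and O.~Zeitouni. Extreme values for two-dimensional discrete Gaussian free field. \emph{Ann. Probab.} 42 (2014), 1480--1515.

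\bibitem{Hol14} M.~Holzer. Anomalous spreading in a system of coupled Fisher-KPP equations. \emph{Phys. D} 270 (2014), 1--10.

\bibitem{Hol16} M.~Holzer. A proof of anomalous invasion speeds in a system of coupled Fisher-KPP equations. \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 2069--2084.

\bibitem{HS} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{MR} H.~Ma and Y.-X.~Ren. Double jump in the maximum of two-type reducible branching Brownian motion. arXiv:2305.09988.

\bibitem{Mad} T.~Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.

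\bibitem{Mai} P.~Maillard. A note on stable point processes occurring in branching Brownian motion. \emph{Electron. Commun. Probab.} 18 (2013), no.~5.

\bibitem{McK} H.~P.~McKean. Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\end{thebibliography}

\end{document}
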